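\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\seq}{\mathcal{N}\cup\{\pmb{\infty}\}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Isometric shifts and weak$^*$ separability]{Type $\mathrm{I}$ isometric shifts and weak$^*$ separability}
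\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo showed that $C(X)$ can admit an isometric shift although $X$ is not separable. We find the condition that replaces separability. If a compact space $X$ contains a convergent sequence of distinct isolated points, then the complex space $C(X)$ admits an isometric shift if and only if its dual is weak$^*$ separable. For real scalars this is false in general. We prove that it remains true when the sequence is adjoined to an infinite power, or to a product one of whose factors is the Cantor set or the spectrum of $L^\infty(\T)$. For both fields, we show that the largest possible density of a compact space $X$ such that $C(X)$ admits an isometric shift is the least cardinality of a non-null subset of $\{0,1\}^{\fc}$, and that $C(X)$ need not embed in $\ell^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

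Let $E$ be a Banach space over $\mathbb{K}=\R$ or $\C$. Following Crownover \cite{C} and Holub \cite{Hl}, a linear map $T:E\to E$ is called an \emph{isometric shift} when
\begin{enumerate}
\item $\|Tf\|=\|f\|$ for all $f\in E$,
\item $T(E)$ is a hyperplane of $E$,
\item $\bigcap_{n\ge1}T^n(E)=\{0\}$.
\end{enumerate}

For $E=C(X)$, with $X$ compact and Hausdorff, Gutek, Hart, Jamison and Rajagopalan \cite{GHJR} proved that such an operator has the form $(Tf)(x)=a(x)f(\phi(x))$, with $|a|\equiv1$, either off one isolated point $p$ (type $\mathrm{I}$) or everywhere (type $\mathrm{II}$). In the first case $\phi$ is a homeomorphism of $X\setminus\{p\}$ onto $X$. They showed that a shift of type $\mathrm{II}$ forces $X$ to be separable \cite[Corollary 2.2]{GHJR}, and asked whether every isometric shift does.

Araujo \cite{A1,A2} answered this in the negative. Let $\fM$ be the maximal ideal space of $L^\infty(\T)$, let $\seq$ be a convergent sequence with its limit, and let $+$ denote topological sum. By \cite[Theorems 3.1--3.3]{A1}, $C(K+\seq)$ admits an isometric shift when $K$ is
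\begin{equation}\label{eq:araujo}
\fM,\qquad \fM\times\T^\kappa \qquad\text{or}\qquad \fM+\T^\kappa \qquad(1\le\kappa\le\fc).
\end{equation}
For complex scalars, finitely many tori may be added to $\fM$ \cite[Theorem 7.2]{A1}. These are the only nonseparable examples we know of. Separable examples of type $\mathrm{I}$ were constructed, among other places, in \cite{GHJR,FV,GN,AF,A1}, and complex shifts on zero-dimensional metrizable spaces with infinitely many isolated points were obtained in \cite{GMR}. The introduction of \cite{M} contains a recent account of the literature.

In this paper we replace these lists of examples by a necessary and sufficient condition. For an \emph{arbitrary} compact space $K$, we prove that
\begin{center}
\emph{$C_\C(K+\seq)$ admits an isometric shift\\ if and only if $C(K)'$ is weak$^*$ separable.}
\end{center}
The same criterion applies to every compact space containing a convergent sequence of distinct isolated points, and to some others (Theorem~\ref{complex}). No supply of homeomorphisms of $K$ is needed: $\phi$ is the identity on $K$, and the weight $a$ is found by a category argument.

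Over the reals the weight takes only two values, and the criterion fails for some $K$ \cite[Example 8.1]{A1}. We show that it holds for all products $\fM\times K$, for all products with the Cantor set, and for all infinite powers (Theorems~\ref{products} and \ref{powers}). Theorem~\ref{products} contains the three cases in \eqref{eq:araujo}. Finally, we determine exactly how large the density of $X$ can be when $C(X)$ admits an isometric shift (Theorem~\ref{density}).

Several ideas are borrowed. Reading the values of $f\in\bigcap_nT^n(C(X))$ along $\cN$ and using their convergence is the strategy of \cite{GN} and \cite{A1}. The category argument of Section~\ref{sec:complex} is modelled on Kaufman's method for producing Kronecker sets \cite{Ka}. The extremal example of Section~\ref{sec:density} is built on a compact space due to Avil\'es, Plebanek and Rodr\'{\i}guez \cite{APR}.

\section{Preliminaries and notation}

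Compact spaces are Hausdorff and nonempty, and $\N=\{1,2,\dots\}$. We write $\mathbf{C}$ for the Cantor set, $\chi_A$ for the characteristic function of $A$, and $d(X)$ for the least cardinality of a dense subset of $X$. When the field matters we write $C_\R(X)$ or $C_\C(X)$. As in \cite{A1}, a shift is of type $\mathrm{I}_0$ if it is not of type $\mathrm{II}$.

\begin{defn}
A sequence $(\mu_k)$ of Radon measures on a compact space $K$ is \emph{total} if $f=0$ is the only $f\in C(K)$ with $\int f\,d\mu_k=0$ for all $k$. We say that $K$ has \emph{property} (S) if it carries a total sequence.
\end{defn}

By the Hahn--Banach theorem, (S) means that $C(K)'$ is weak$^*$ separable. Taking Jordan decompositions, we may and will assume that total sequences consist of probabilities. In particular (S) does not depend on $\mathbb{K}$. We use the following facts freely.
\begin{itemize}
\item Separable spaces have (S), and so does $\fM$ (use the Fourier coefficients).
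\item If $K$ has (S), then $C(K)$ has at most $\fc$ elements.
\item (S) passes to continuous images and to clopen subsets, since these give subspaces of $C(K)$.
\item (S) is preserved by finite sums and by finite products (use product measures and Fubini's theorem).
\item If $(\mu_k)$ is total on $K$ and $x_0\in K$, then the measures $\mu_{k_1}\otimes\dots\otimes\mu_{k_r}\otimes\delta_{x_0}\otimes\delta_{x_0}\otimes\cdots$ form a countable total family on $K^\N$. Indeed, a function annihilated by them vanishes on the dense set of points that are eventually equal to $x_0$.
\end{itemize}

The next observation gives the ``only if'' part of each of our characterizations.

\begin{lem}\label{necessary}
If $C(X)$ admits an isometric shift, then $X$ has {\rm(S)}.
\end{lem}

\begin{proof}
The subspace $T^n(C(X))$ is closed and has codimension $n$, so it is the common kernel of $n$ continuous functionals. The countably many functionals obtained in this way have common kernel $\{0\}$.
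\end{proof}

\begin{defn}
A sequence $\cN=\{\mathbf{1},\mathbf{2},\dots\}$ of distinct isolated points of a compact space $X$ is \emph{slow} if $f(\mathbf{n+1})-f(\mathbf{n})\to0$ for every $f\in C(X)$.
\end{defn}

Every convergent sequence of distinct isolated points is slow.

\begin{lem}\label{model}
Let $\cN$ be a slow sequence in $X$, and put $Z:=X\setminus\cN$ and $F:=\cl(\cN)\setminus\cN$. Let $U$ be a surjective linear isometry of $C(Z)$ such that $Ug=g$ on $F$ for all $g$, and let $\Delta\in C(Z)'$ with $\|\Delta\|<1$. Then
\[
(Tf)|_Z:=U^{-1}(f|_Z),\qquad (Tf)(\mathbf{n+1}):=f(\mathbf{n}),\qquad (Tf)(\mathbf{1}):=\Delta(f|_Z)
\]
defines an isometry of $C(X)$ onto a hyperplane. Every $f\in\bigcap_nT^n(C(X))$ satisfies
\begin{equation}\label{eq:values}
f(\mathbf{n})=\Delta\bigl(U^n(f|_Z)\bigr)\qquad(n\in\N).
\end{equation}
If $T$ is a shift, it is of type $\mathrm{I}_0$.
\end{lem}

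\begin{proof}
The function $Tf-f$ is the sum of a null sequence on $\cN$, extended by zero, and a continuous function on $Z$ vanishing on $F$, extended by zero. Both are continuous on $X$. Thus $T$ maps $C(X)$ into itself, and it is clearly isometric.

For the same reason, the function $Rf$ given by $(Rf)|_Z:=U(f|_Z)$ and $(Rf)(\mathbf{n}):=f(\mathbf{n+1})$ is continuous. Now $RT$ is the identity, and $TRf=f$ off $\mathbf{1}$. So the range of $T$ is the hyperplane $\{f: f(\mathbf{1})=\Delta(U(f|_Z))\}$.

If $f=T^nh$, then $f(\mathbf{n})=(Th)(\mathbf{1})=\Delta(h|_Z)$ and $h|_Z=U^n(f|_Z)$. This gives \eqref{eq:values}. Finally, a shift of type $\mathrm{II}$ maps $\chi_X$ to a unimodular function, whereas $|(T\chi_X)(\mathbf{1})|<1$.
\end{proof}

\begin{cor}\label{criterion}
Let $U$ be a surjective linear isometry of $C(K)$ and let $\Delta\in C(K)'$. If $(\Delta(U^nf))_n$ converges only for $f=0$, then $C(K+\seq)$ admits an isometric shift of type $\mathrm{I}_0$.
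\end{cor}

\begin{proof}
Rescale $\Delta$, extend $U$ so that it preserves the value at $\pmb{\infty}$, and apply Lemma~\ref{model}. The left side of \eqref{eq:values} converges, so $f|_K=0$. Then $f=0$, by \eqref{eq:values} and continuity.
\end{proof}

\section{Characterizations and nonseparable examples}\label{sec:results}

We begin with the complex case.

\begin{thm}\label{complex}
Let $X$ be a compact space containing a slow sequence $\cN$, for instance a convergent sequence of distinct isolated points. The following are equivalent:
\begin{enumerate}
\item $C_\C(X)$ admits an isometric shift;
\item $C_\C(X)'$ is weak$^*$ separable;
\item $C_\C(X)$ admits an isometric shift of type $\mathrm{I}_0$ for which $\phi$ is the identity on $X\setminus\cN$.
\end{enumerate}
\end{thm}

A shift of type $\mathrm{I}$ produces the infinitely many isolated points $p,\phi^{-1}(p),\dots$, so the next corollary follows at once.

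\begin{cor}\label{cor:complex}
{\rm(a)} For every compact $K$, the space $C_\C(K+\seq)$ admits an isometric shift if and only if $K$ has {\rm(S)}. In particular it does so for every separable $K$.

{\rm(b)} If $X$ is compact and sequentially compact, then $C_\C(X)$ admits an isometric shift of type $\mathrm{I}$ if and only if $X$ has {\rm(S)} and infinitely many isolated points. For metrizable $X$, the second condition suffices.
\end{cor}

The remaining theorems hold for both fields.

\begin{thm}\label{products}
Let $Y$ be $\fM$ or $\mathbf{C}$, let $K$ be any compact space, and let $1\le\kappa\le\fc$. Let $X$ be either
\[
Y\times K+\seq\qquad\text{or}\qquad Y\times K+\T^\kappa+\seq.
\]
Then $C(X)$ admits an isometric shift if and only if $K$ has {\rm(S)}.
\end{thm}

The spaces in \eqref{eq:araujo} correspond to $Y=\fM$, with $K$ a point or a torus.

\begin{thm}\label{powers}
Let $K$ be a compact space with at least two points, and let $\kappa$ be an infinite cardinal. Let $X$ be either $K^\kappa+\seq$, or the space obtained by adjoining to $K^\kappa$ a sequence $\cN$ of isolated points that converges to a constant point of $K^\kappa$. Then $C(X)$ admits an isometric shift if and only if $K$ has {\rm(S)} and $\kappa\le\fc$. For the second space, the shift can be chosen to be a positive operator with $a\equiv1$.
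\end{thm}

\begin{ex}
Let $K$ be the cone over $\fM$. It is connected and nonseparable, and it has (S) because it is a continuous image of $\fM\times[0,1]$. Theorem~\ref{powers} gives a positive isometric shift on a space $C(X)$ in which $X\setminus\cN=K^\N$ is a nonseparable continuum.
\end{ex}

Let $\fn$ be the least cardinality of a subset of $\{0,1\}^{\fc}$ that is not null for the usual product measure. One has $\aleph_1\le\fn\le\fc$.

\begin{thm}\label{density}
If $C(X)$ admits an isometric shift, then $d(X)\le\fn$. There is a compact space $X$ with $d(X)=\fn$ such that $C(X)$ admits an isometric shift and is not isomorphic to any subspace of $\ell^\infty$.
\end{thm}

By contrast, $C(K+\seq)$ embeds isometrically in $\ell^\infty$ for each $K$ in \eqref{eq:araujo}.

\begin{rem}
By Lemma~\ref{necessary} and Theorem~\ref{products}, the spaces with (S) are exactly the continuous images, and exactly the retracts, of the compact spaces $X$ for which $C(X)$ admits an isometric shift. In the complex case they are also exactly the clopen subsets of such spaces.
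\end{rem}

\begin{rem}
We do not classify all compact spaces admitting shifts, and (S) alone cannot do so. Theorem~\ref{complex} fails for real scalars, since $C_\R(\T+\T^2+\T^3+\seq)$ admits no isometric shift \cite[Example 8.1]{A1}. It also fails if, instead of a slow sequence, one only asks for an isolated point $p$ such that $X\setminus\{p\}$ is homeomorphic to $X$ (Example~\ref{betaN}).
\end{rem}

\section{Complex shifts with a generic weight}\label{sec:complex}

\begin{lem}\label{generic}
Let $\lambda$ be a finite positive Radon measure on a compact space $Z$, let $F\subset Z$ be closed, and let $G:=\{g\in C_\R(Z):g|_F=0\}$. For every countable $D\subset G$ there is $g\in G$ such that, for each $u\in D$, some subsequence of $(e^{ing})_{n\in\N}$ converges to $e^{iu}$ in $L^1(\lambda)$.
\end{lem}

\begin{proof}
For $u\in D$ and $m\in\N$, the set
\[
O(u,m):=\bigcup_{n\ge m}\Bigl\{g\in G:\int|e^{ing}-e^{iu}|\,d\lambda<\frac1m\Bigr\}
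\]
is open in the Banach space $G$. By Baire's theorem it is enough to prove that it is dense.

Fix $g_0\in G$ and $q\in\N$, and put $\delta:=2\pi/q$. The sets $g_0^{-1}(\theta+\delta\Z)$, $0<\theta<\delta$, are pairwise disjoint, so we can fix $\theta$ for which this set is $\lambda$-null. Choose $0<r<\min\{\theta,\delta-\theta\}$ so small that
\[
B:=\{z\in Z:\operatorname{dist}(g_0(z),\theta+\delta\Z)<r\}
\]
satisfies $\lambda(B)<1/(2m)$.

Let $s:\R\to\R$ be the continuous function that equals $j\delta$ on the interval $[\theta+(j-1)\delta+r,\ \theta+j\delta-r]$ for each $j\in\Z$, and is affine between consecutive intervals. It is nondecreasing and fixes every point of $\delta\Z$. Hence $s\circ g_0\in G$ and $\|s\circ g_0-g_0\|\le\delta$. Moreover, $s\circ g_0$ takes values in $\delta\Z$ outside $B$.

Let $n\ge m$ be a multiple of $q$, and put $g:=s\circ g_0+u/n$. Then $e^{ing}=e^{iu}$ outside $B$, so $g\in O(u,m)$. Also $\|g-g_0\|\le(2\pi+\|u\|)/q$, and $q$ was arbitrary.
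\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
By Lemma~\ref{necessary}, only (2)$\Rightarrow$(3) needs proof. Let $Z$ and $F$ be as in Lemma~\ref{model}, let $G$ be as in Lemma~\ref{generic}, and put $W:=Z\setminus F$. Take a total sequence $(\mu_k)$ of probabilities on $X$, and define a measure on $Z$ by
\[
\lambda:=\sum_{k=1}^\infty2^{-k-1}\mu_k|_W .
\]
Then $\lambda(Z)\le1/2$, $\lambda(F)=0$, and $\mu_k|_W=h_k\lambda$ with $h_k\in L^1(\lambda)$.

Since $\lambda$ is regular and $\lambda(F)=0$, the space $G$ is dense in the real space $L^1(\lambda)$. This has two consequences. First, approximating the constant $\pi$, we see that $-1$ lies in the $L^1(\lambda)$-closure of $\{e^{iu}:u\in G\}$. Second, this set spans a dense subspace of the complex space $L^1(\lambda)$, because $(e^{itu}-1)/(it)\to u$ uniformly as $t\to0$. So there is a countable $D\subset G$ such that
\begin{enumerate}
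\item[(a)] $-1$ belongs to the closure of $\{e^{iu}:u\in D\}$;
\item[(b)] every $h_k$ belongs to the closed linear span of $\{e^{iu}:u\in D\}$.
\end{enumerate}
Let $g$ be given by Lemma~\ref{generic}. By (a), $-1$ is an $L^1(\lambda)$-limit of powers of $e^{ig}$, whence
\begin{equation}\label{eq:null}
\lambda(\{z\in Z:e^{ig(z)}=1\})=0.
\end{equation}

Apply Lemma~\ref{model}, taking for $U$ the multiplication by $e^{ig}$ and for $\Delta$ the integral with respect to $\lambda$. Let $f\in\bigcap_nT^n(C_\C(X))$. By \eqref{eq:values},
\begin{equation}\label{eq:fourier}
f(\mathbf{n})=\int e^{ing}f\,d\lambda\qquad(n\in\N).
\end{equation}
Define $w:=(e^{ig}-1)f$ on $Z$ and $w:=0$ on $\cN$. Then $w$ is continuous on $X$ and vanishes outside $W$. Since $\cN$ is slow,
\[
\int e^{ing}w\,d\lambda=f(\mathbf{n+1})-f(\mathbf{n})\longrightarrow0 .
\]
Passing to subsequences gives $\int e^{iu}w\,d\lambda=0$ for every $u\in D$. By (b), $\int w\,d\mu_k=\int wh_k\,d\lambda=0$ for all $k$, and so $w=0$.

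By \eqref{eq:null}, $f=0$ $\lambda$-almost everywhere. Now \eqref{eq:fourier} shows that $f$ vanishes on $\cN$, hence on $\cl(\cN)=X\setminus W$. Therefore $\int f\,d\mu_k=\int fh_k\,d\lambda=0$ for all $k$, and $f=0$.
\end{proof}

\begin{ex}\label{betaN}
The space $X:=\beta\N+\fM$ has (S), and removing an isolated point does not change its homeomorphism type. We show that $C(X)$ admits no isometric shift, for either field.

Since $X$ is not separable, a shift $T$ would be of type $\mathrm{I}$. Put $\mathbf{1}:=p$ and $\mathbf{n+1}:=\phi^{-1}(\mathbf{n})$. These points are isolated, so they lie in $\N$, and their closure is a clopen copy of $\beta\N$. Its complement $L$ contains $\fM$ and satisfies $\phi(L)=L$. Write $f\in C(X)$ as $(u,g)\in\ell^\infty\oplus_\infty C(L)$. Then $(Tf)(\mathbf{1})=\Delta_1(u)+\Delta_2(g)$, where $\|\Delta_1\|+\|\Delta_2\|\le1$.

Let $Rf$ be the unique function with $TRf=f$ off $\mathbf{1}$. Then $R(u,g)=(Bu,Ug)$, where $(Bu)(n)=u(n+1)/a(\mathbf{n+1})$ and $U$ is an isometry of $C(L)$. The equality $TR^nf=R^{n-1}f$ amounts to
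\[
u(n)=a(\mathbf{2})\cdots a(\mathbf{n})\bigl(\Delta_1(B^nu)+\Delta_2(U^ng)\bigr).
\]
Fix $g\ne0$. If $\Delta_2=0$, then $u=0$ solves these equations for all $n$. Otherwise $\|\Delta_1\|<1$, and the contraction principle provides a solution $u\in\ell^\infty$. In both cases $f\neq0$ and $f=T^nR^nf$ for all $n$, so $T$ is not a shift.
\end{ex}

\section{Products with $\fM$ and with the Cantor set}\label{sec:products}

A total sequence on $K$ turns a function on $Y\times K$ into countably many functions on $Y$. We need a real isometry of $C(Y)$ that lets one scalar sequence detect all of them at once. It will be a rotation of an odometer, weighted by signs.

For functions on a finite cyclic group, $\mathbb{E}$ denotes the average, and $(\eta*\eta)(t):=\mathbb{E}_h\,\eta(h)\eta(t-h)$.

\begin{lem}\label{signs}
For every odd prime $p$ there is $\eta:\Z/p^2\Z\to\{-1,1\}$ such that $\eta(0)=1$, $\eta(t)\ne\eta(t-1)$ for at most $p$ values of $t$, and
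\[
|\mathbb{E}\,\eta|\le2/\sqrt p,\qquad \mathbb{E}\,|\eta*\eta|\le2/\sqrt p .
\]
\end{lem}

\begin{proof}
Choose $\xi:\Z/p\Z\to\{-1,1\}$ uniformly at random. The expected value of $(\mathbb{E}\,\xi)^2$ is $1/p$. For fixed $t$, the variable $p\,(\xi*\xi)(t)$ equals $1$ plus twice a sum of $(p-1)/2$ independent symmetric signs. So the expected value of $(\xi*\xi)(t)^2$ is $(2p-1)/p^2$. Hence some $\xi$ satisfies
\[
(\mathbb{E}\,\xi)^2+\mathbb{E}\,|\xi*\xi|^2\le3/p .
\]
Changing its sign if necessary, assume $\xi(0)=1$. Put $\eta(rp+s):=\xi(r)$ for $0\le r,s<p$. Then $\mathbb{E}\,\eta=\mathbb{E}\,\xi$ and
\[
(\eta*\eta)(rp+s)=\frac{s+1}{p}\,(\xi*\xi)(r)+\frac{p-1-s}{p}\,(\xi*\xi)(r-1).
\]
Thus $\mathbb{E}\,|\eta*\eta|\le\mathbb{E}\,|\xi*\xi|\le\sqrt{3/p}$, and $\eta$ has all the required properties.
\end{proof}

\subsection{Notation}
Put $c_j:=1/j!$ and $M_0:=1$. Choose primes $p_j$ inductively so that, with $M_j:=p_1^2\cdots p_j^2$,
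\[
p_j\ge2^jM_{j-1}\qquad\text{and}\qquad 2/\sqrt{p_j}\le c_j/j .
\]
These primes are odd and distinct. Let $\eta_j$ be given by Lemma~\ref{signs} on $\Omega_j:=\Z/p_j^2\Z$. Give the compact group $\Omega:=\prod_j\Omega_j$ its Haar probability, and let $\mathbf{e}:=(1,1,\dots)$.

Since $\sum_j1/p_j<\infty$, for almost every $\omega$ only finitely many factors of
\[
b(\omega):=\prod_{j}\eta_j(\omega_j)\,\eta_j(\omega_j+1)
\]
differ from $1$. Define a surjective isometry of the complex space $L^\infty(\Omega)$ by
\[
(Uf)(\omega):=b(\omega)f(\omega+\mathbf{e}).
\]
It is the adjoint of the isometry $V$ of $L^1(\Omega)$ whose powers are
\[
(V^ng)(\omega)=g(\omega-n\mathbf{e})\prod_j\eta_j(\omega_j)\,\eta_j(\omega_j-n).
\]

Let $u_j$ be $M_j$ times the characteristic function of $\{\omega:\omega_1=\dots=\omega_j=0\}$, so that $\|u_j\|_1=1$. Fix a map $j\mapsto k(j)$ of $\N$ onto $\N$ that takes each value infinitely often, and put
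\[
\nu_k:=\sum_{j:\,k(j)=k}c_ju_j .
\]
Then $\nu_k\ge0$ and $\sum_k\|\nu_k\|_1=\sum_jc_j<2$.

\subsection{The results}

\begin{prop}\label{odometer}
Let $(f_k)$ be a bounded sequence in $L^\infty(\Omega)$, and put
\[
\beta(n):=\sum_{k=1}^\infty\int\nu_k\,U^nf_k\qquad(n\in\N).
\]
If $\beta(n)-\alpha(n)\to0$ for some almost periodic sequence $\alpha$, then $f_k=0$ for all $k$.
\end{prop}

\begin{proof}
Assume $\|f_k\|\le1$ for all $k$. Let $H_j$ be the subgroup of those $h\in\Omega$ with $h_i=0$ for $i>j$, and let $H:=\bigcup_jH_j$. For $h\in H$ define an isometry of $L^1(\Omega)$ by
\[
(W_hg)(\omega):=g(\omega-h)\prod_i\eta_i(\omega_i)\,\eta_i(\omega_i-h_i).
\]
Note that $W_{h+h'}=W_hW_{h'}$.

\medskip
{\sc Claim 1.} \emph{For each $h\in H$ there are integers $n_J\to\infty$ such that $V^{n_J}\to W_h$ in the strong operator topology.}

For $J$ with $h\in H_J$, the Chinese remainder theorem gives $n_J\in(M_J,2M_J]$ such that $n_J\equiv h_i\pmod{p_i^2}$ for $i\le J$. If $g$ depends only on the first $J$ coordinates, then
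\[
(V^{n_J}g)(\omega)=(W_hg)(\omega)\prod_{i>J}\eta_i(\omega_i)\,\eta_i(\omega_i-n_J).
\]
The product equals $1$ outside a set of measure at most $n_J\sum_{i>J}1/p_i\le2^{1-J}$. Functions of finitely many coordinates are bounded and dense in $L^1(\Omega)$, so the claim follows.

\medskip
{\sc Claim 2.} \emph{If $\beta$ converges, then $f_k=0$ for all $k$.}

For a bounded operator $B$ on $L^1(\Omega)$, put
\[
\Lambda(B):=\sum_{i=1}^\infty c_i\int(Bu_i)\,f_{k(i)} .
\]
Then $\beta(n)=\Lambda(V^n)$. If $\beta(n)\to L$, Claim 1 and dominated convergence give $\Lambda(W_h)=L$ for every $h\in H$.

Let $Q\subset\Omega$ be a set determined by the first $r$ coordinates. For $j\ge r$ define
\[
B_j:=\frac1{M_j}\sum_{h\in H_j\cap Q}\eta_1(h_1)\cdots\eta_j(h_j)\,W_h ,
\]
so that $\|B_j\|\le1$. We record three facts for $j>r$.

First, let $h\in H_j$. Since $\eta_i(0)=1$, the function $W_hu_j$ equals the constant $M_j\eta_1(h_1)\cdots\eta_j(h_j)$ on $\{\omega:\omega_i=h_i\text{ for }i\le j\}$, and vanishes elsewhere. Hence
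\[
B_ju_j=\chi_Q .
\]

Second, regard $\Omega_j$ as a subgroup of $H_j$. Then $B_j=B_{j-1}A_j$, where $A_j:=\mathbb{E}_{t\in\Omega_j}\,\eta_j(t)W_t$. For $i<j$ the function $u_i$ does not depend on $\omega_j$, so
\[
(A_ju_i)(\omega)=u_i(\omega)\,\eta_j(\omega_j)\,(\eta_j*\eta_j)(\omega_j).
\]
Therefore $\|B_ju_i\|_1\le\mathbb{E}\,|\eta_j*\eta_j|\le c_j/j$ for $i<j$.

Third, $\Lambda(B_j)$ is $L$ times the sum of the coefficients of the $W_h$ in $B_j$. By the same factorization, $|\Lambda(B_j)|\le|L|\,|\mathbb{E}\,\eta_j|\le|L|c_j/j$.

Now isolate the term $i=j$ in $\Lambda(B_j)$. Since $\sum_{i>j}c_i\le c_j/j$, we get
\[
c_j\Bigl|\int_Qf_{k(j)}\Bigr|\le|L|\frac{c_j}{j}+\frac{c_j}{j}\sum_{i<j}c_i+\sum_{i>j}c_i\le(|L|+3)\frac{c_j}{j}.
\]
Fix $k$, divide by $c_j$, and let $j\to\infty$ with $k(j)=k$. This gives $\int_Qf_k=0$. As $Q$ and $r$ were arbitrary, $f_k=0$.

\medskip
{\sc Claim 3.} \emph{$U$ has no eigenvalues.}

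Suppose $Ug=\zeta g$. Choose $(s,t)\neq(0,0)$ with $s\int\nu_1g+t\int\nu_2g=0$. The sequence $\beta$ associated with $(sg,tg,0,0,\dots)$ is identically zero, so $g=0$ by Claim 2.

\medskip
Finally, suppose that $\beta(n)-\alpha(n)\to0$ with $\alpha$ almost periodic on $\Z$. Claim 1 with $h=0$ gives
\[
\beta(n)=\lim_J\beta(n+n_J)=\lim_J\alpha(n+n_J)\qquad(n\in\N).
\]
The translates of $\alpha$ are relatively compact in $\ell^\infty(\Z)$, so $\beta$ is itself the restriction to $\N$ of an almost periodic sequence.

Let $\zeta\in\T$, and let $g_k$ be the weak$^*$ limit of $N^{-1}\sum_{n=1}^N\zeta^{-n}U^nf_k$ along a fixed free ultrafilter. Since $U$ is weak$^*$ continuous, $Ug_k=\zeta g_k$, and so $g_k=0$ by Claim 3. Hence
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\zeta^{-n}\beta(n)=\sum_k\int\nu_kg_k=0 .
\]
All the Fourier--Bohr coefficients of $\beta$ vanish, so $\beta=0$, and Claim 2 finishes the proof.
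\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
If $C(X)$ admits a shift, then $X$ has (S), and so does $K$, which is a continuous image of a clopen subset of $X$. Conversely, let $(\mu_k)$ be a total sequence of probabilities on $K$.

We first transfer Proposition~\ref{odometer} to $Y$. As $\Omega$ is a nonatomic standard probability space, the spectrum of $L^\infty(\Omega)$ is $\fM$. Next let $\mathcal{A}$ be the closed subalgebra of $L^\infty(\Omega)$ generated by $C(\Omega)$ and the functions $b(\cdot+n\mathbf{e})$, $n\in\Z$. It is generated by countably many projections. It has no minimal projection, because $\Omega$ has clopen partitions into sets of arbitrarily small measure. So its spectrum is $\mathbf{C}$. Moreover $b\in\mathcal{A}$, and translation by $\mathbf{e}$ is an automorphism of $\mathcal{A}$.

In both cases, then, $U$ acts on $C(Y)$ as $Uf=b\cdot(f\circ\psi)$, where $\psi$ is a homeomorphism of $Y$ and $b:Y\to\{-1,1\}$ is continuous. The $\nu_k$ define positive functionals on $C(Y)$. These objects make sense over either field.

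For $f\in C(Y\times K)$ define
\[
(\widetilde Uf)(y,x):=b(y)f(\psi(y),x),\qquad f_k(y):=\int f(y,x)\,d\mu_k(x),
\]
and $\Delta(f):=\sum_k\nu_k(f_k)$. Then $(f_k)$ is a bounded sequence in $C(Y)$, and
\[
\Delta(\widetilde U^nf)=\sum_k\nu_k(U^nf_k)=\beta(n).
\]
If this sequence converges, every $f_k$ vanishes by Proposition~\ref{odometer}. By totality, $f(y,\cdot)=0$ for every $y$. Corollary~\ref{criterion} now gives a shift for the first space.

For the second space, choose $\rho\in\T^\kappa$ whose coordinates are multiplicatively independent. This is possible because $\kappa\le\fc$. By Kronecker's theorem, $\{\rho^{2n}:n\ge m\}$ and $\{\rho^{2n+1}:n\ge m\}$ are dense for each $m$. Extend $\widetilde U$ to $C(Y\times K+\T^\kappa)$ by $(\widetilde Uf)(z):=-f(\rho z)$ for $z\in\T^\kappa$, and add to $\Delta$ the evaluation at the identity of $\T^\kappa$. Then
\[
\Delta(\widetilde U^nf)=\beta(n)+(-1)^nf(\rho^n),
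\]
and the last term is almost periodic. If the sum converges to $L$, then Proposition~\ref{odometer} gives $f=0$ on $Y\times K$, as before. Hence $(-1)^nf(\rho^n)\to L$, so that both $f\equiv L$ and $f\equiv-L$ on $\T^\kappa$. Thus $f=0$, and Corollary~\ref{criterion} applies again.
\end{proof}

\section{The case of infinite powers}\label{sec:powers}

For separable $K$, the bilateral shift on $K^\Z$ has points with dense orbit, and these are used in \cite{A1}. In general there are no such points. We look for a dense orbit in a space of index patterns instead.

\begin{proof}[Proof of Theorem~\ref{powers}]
If $C(X)$ admits a shift, then the retract $K^\kappa$ of $X$ has (S). Hence $K$ has (S), and $\kappa\le\operatorname{card}C(K^\kappa)\le\fc$.

Conversely, assume these two conditions. Put $I:=\Z\times\kappa$, identify $K^\kappa$ with $K^I$, and let $P:=\N^I$, with $\N$ discrete. On both $K^I$ and $P$, let $\Sigma$ be the homeomorphism $(\Sigma y)(n,\gamma):=y(n+1,\gamma)$. For $x\in K^\N$ and $s\in P$ we have $x\circ s\in K^I$ and $\Sigma(x\circ s)=x\circ(\Sigma s)$.

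The coordinatewise action of $\Sigma$ on $P^\N$ is the bilateral shift on $W^\Z$, where $W:=\N^{\kappa\times\N}$. By the Hewitt--Marczewski--Pondiczery theorem, $W$ has a countable dense subset. Take a point of $W^\Z$ in which each finite word over this subset begins at infinitely many positive even positions. This is a point $t=(t_k)\in P^\N$ such that $\{\Sigma^{2n}t:n\ge m\}$ is dense in $P^\N$ for every $m$.

Let $(\mu_k)$ be a total sequence of probabilities on $K^\N$. For $f\in C(K^I)$ and $s=(s_k)\in P^\N$, put
\[
\Phi_f(s):=\sum_{k=1}^\infty2^{-k-1}\int f(x\circ s_k)\,d\mu_k(x),\qquad \Delta(f):=\Phi_f(t).
\]
Then $\Delta$ is a positive functional of norm $1/2$, and $\Delta(f\circ\Sigma^n)=\Phi_f(\Sigma^nt)$. If $f$ depends on finitely many coordinates, each term of the series is locally constant in $s$. Such functions are dense in $C(K^I)$, so $\Phi_f$ is continuous for every $f$.

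\medskip
{\sc Claim.} \emph{If $(\Delta(f\circ\Sigma^{2n}))_n$ converges, then $f$ is constant.}

By the choice of $t$, the function $\Phi_f$ is constant. Varying only the $k$-th coordinate, we obtain
\[
\int\bigl(f(x\circ s)-f(x\circ s')\bigr)\,d\mu_k(x)=0
\]
for all $s,s'\in P$ and all $k$. By totality, $f(x\circ s)=f(x\circ s')$ for every $x\in K^\N$. Any two points of $K^I$ with finite range can be written as $x\circ s$ and $x\circ s'$ with the same $x$. Points with finite range are dense, so the claim follows.

\medskip
For the first space, put $Uf:=-f\circ\Sigma$. If $\Delta(U^nf)$ converges, then $f$ is a constant $c$ by the claim. Thus $\Delta(U^nf)=(-1)^nc/2$, which forces $c=0$. Now apply Corollary~\ref{criterion}.

For the second space, put $Uf:=f\circ\Sigma$. The limit of $\cN$ is fixed by $\Sigma$, so Lemma~\ref{model} gives a positive isometry $T$ with $a\equiv1$. Let $f\in\bigcap_nT^n(C(X))$. By \eqref{eq:values} and the claim, $f$ equals a constant $c$ on $K^I$, and $f(\mathbf{n})=c/2$ for all $n$. Continuity at the limit of $\cN$ gives $c=c/2$, so $f=0$.
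\end{proof}

\section{How far from separable $X$ can be}\label{sec:density}

In this section $\lambda$ is the usual measure on $\{0,1\}^{\fc}$, $\fB$ is its measure algebra, and $\fB^+:=\fB\setminus\{0\}$. We denote by $\fS$ the Stone space of $\fB$, and by $\widehat b$ the clopen subset of $\fS$ corresponding to $b\in\fB$.

We use the following standard facts (see \cite{F3}). Every measurable set or function agrees almost everywhere with one determined by countably many coordinates. The measure $\lambda$ has a lifting. By Maharam's theorem, the measure algebra of a probability $\mu$ embeds in $\fB$ whenever $L^1(\mu)$ has density at most $\fc$.

We also need the following result of Avil\'es, Plebanek and Rodr\'{\i}guez.

\begin{thm}[{\cite[Theorem 2.1 and Lemma 2.3]{APR}}]\label{apr}
Let $K_0$ be the compact subspace of $\{0,1\}^{\fB^+}$ formed by the sets $A\subset\fB^+$ all of whose finite subsets have nonzero infimum. Then $K_0$ has {\rm(S)}.
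\end{thm}

It is also shown in \cite{APR} that the dual ball of $C(K_0)$ is not weak$^*$ separable, which rules out isometric embeddings in $\ell^\infty$. We will need the isomorphic version, and prove it below. The next lemma is known (see \cite[Chapter 52]{F5}); we include the short argument.

\begin{lem}\label{stone}
$d(\fS)=\fn$.
\end{lem}

\begin{proof}
Let $Q$ be dense in $\fS$. For each ultrafilter $\mathcal{F}\in Q$, compactness provides a point lying in all the closed subsets of $\{0,1\}^{\fc}$ whose classes belong to $\mathcal{F}$. The set of these points meets every closed set of positive measure. By inner regularity it is not null, so $\fn\le d(\fS)$.

Conversely, let $E_0$ be a non-null set of cardinality $\fn$. Up to a null set, its measurable envelope is determined by a countable set $J$ of coordinates. Let $E$ be the union of the translates of $E_0$ by the elements whose support is a finite subset of $J$. Then $E$ has cardinality $\fn$, and it has outer measure $1$ by the zero--one law. If $\theta$ is a lifting, then $E$ meets $\theta(b)$ for every $b\in\fB^+$. So the ultrafilters $\{b:x\in\theta(b)\}$, $x\in E$, are dense in $\fS$.
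\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Suppose that $C(X)$ admits a shift. Take a total sequence $(\mu_k)$ of probabilities on $X$, and put $\mu:=\sum_k2^{-k}\mu_k$. Then $\mu$ has full support, so $C(X)$ is a closed self-adjoint unital subalgebra of $L^\infty(\mu)$. Since $C(X)$ has at most $\fc$ elements and is dense in $L^1(\mu)$, the measure algebra of $\mu$ embeds in $\fB$. It follows that $X$ is a continuous image of $\fS$, and $d(X)\le\fn$ by Lemma~\ref{stone}.

Now let $X:=\mathbf{C}\times K_0+\seq$. By Theorems~\ref{products} and \ref{apr}, $C(X)$ admits an isometric shift. For $b\in\fB^+$, consider the nonempty clopen set
\[
K_b:=\{A\in K_0:b\in A\}.
\]
A dense subset of $K_0$ meets every $K_b$. Extending each of its members to an ultrafilter, we obtain a dense subset of $\fS$. Hence $d(X)\ge d(K_0)\ge\fn$, and so $d(X)=\fn$.

Since $C(K_0)$ embeds in $C(X)$, it remains to prove that $C(K_0)$ does not embed isomorphically in $\ell^\infty$. Suppose it does. Normalizing the variations of the coordinate functionals, we find $\delta>0$ and probabilities $\rho_n$ on $K_0$ with $\sup_n\rho_n(K_b)>\delta$ for all $b\in\fB^+$.

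The set $\{(A,\mathcal{F})\in K_0\times\fS:A\subset\mathcal{F}\}$ is closed and projects onto $K_0$. Lift $\rho_n$ to a Radon probability on this set, and let $\tau_n$ be its image on $\fS$. Then $\tau_n(\widehat b)\ge\rho_n(K_b)$, so
\begin{equation}\label{eq:norming}
\sup_n\tau_n(\widehat b)>\delta\qquad(b\in\fB^+).
\end{equation}

Take the Lebesgue decomposition of $\tau_n$ with respect to the Radon measure that $\lambda$ induces on $\fS$. It gives
\[
\tau_n(\widehat b)=\int_bh_n\,d\lambda+\sigma_n(\widehat b),
\]
where $h_n\ge0$, $\int h_n\,d\lambda\le1$, and $\sigma_n\ge0$ is singular. By regularity there is $b_n\in\fB$ with $\lambda(b_n)<2^{-n-1}$ and $\sigma_n(\fS\setminus\widehat{b_n})<\delta/2$. Let $b_0$ be the complement of $\sup_{n\ge1}b_n$, so that $\lambda(b_0)\ge1/2$.

The element $b_0$ and all the functions $h_n$ are determined by a single countable set of coordinates. Choose a cylinder $v$ on finitely many other coordinates with $0<\lambda(v)<\delta/2$, and put $b:=b_0\wedge v$. By independence, $b\ne0$ and
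\[
\tau_n(\widehat b)\le\lambda(v)\int h_n\,d\lambda+\sigma_n(\fS\setminus\widehat{b_n})<\delta
\]
for every $n$. This contradicts \eqref{eq:norming}.
\end{proof}

\end{document}
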